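# Faster exact and approximate algorithms for linear matroid intersection and parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terao showed that linear matroid intersection can be $(1-\varepsilon)$-approximated in time $\tilde O_\varepsilon(N+r_*^\omega)$, where $N$ is the number of nonzero input entries and $r_*$ is the maximum size of a solution. We strengthen this result in three ways, over every field and for the more general linear matroid *parity* problem.

First, we find an *exact* optimum in time $\tilde O(N+r_*^\omega)$ whenever each pair contains a vector with polylogarithmically many nonzeros. For intersection, this covers the case where one matrix is column-sparse and the other is arbitrary. On general inputs the same algorithm improves the exact bounds of Harvey, Cheung–Lau–Leung and Cheung–Kwok–Lau. Second, on all inputs we find a $(1-\varepsilon)$-approximation in time $\tilde O((N+r_*^\omega)/\varepsilon)$, which is faster than Terao's algorithm even for intersection. Third, we $(1-\varepsilon)$-approximate linear matroid parity with arbitrary weights in time $\tilde O(\mathrm{poly}(1/\varepsilon)(N+r_*^\omega))$.

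## 1. Introduction

An instance of *linear matroid parity* is a family of $n$ pairs $(u_e,v_e)$, $e\in E$, of vectors in $\mathbb F^r$. A set $I\subseteq E$ is *feasible* if its $2|I|$ vectors are linearly independent. The goal is to find a feasible set of maximum size, or of maximum weight $w(I)=\sum_{e\in I}w_e$. We write $r_*$ for the maximum size of a feasible set and $N$ for the number of nonzero input entries.

*Linear matroid intersection*, for two matrices with columns $a_e$ and $b_e$, is the special case $u_e=(a_e,0)$, $v_e=(0,b_e)$.

Throughout, $\omega>2$ is any exponent such that two $m\times m$ matrices can be multiplied in $O(m^\omega)$ operations. Recent preprints allow every $\omega>9/4$ [OAI26, AvdBZ26]. Our proofs do not depend on the value of $\omega$.

### 1.1 Best previous results

**Exact algorithms.** Harvey [Har09] solved intersection, and Cheung, Lau and Leung [CLL14] solved parity, in time $O(nr^{\omega-1})$. Cheung, Kwok and Lau [CKL13] refined this to
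$$\tilde O(N+nr_*^{\omega-1}).$$
These have remained the best general algorithms; see [Ter26a, HI26]. Terao [Ter26a] asks whether intersection can be solved exactly in time $\tilde O(N+r_*^\omega)$.

For graphic matroid parity with $r$ vertices and $n$ pairs, the best bounds are $\tilde O(r^{3/2}\sqrt n+n\sqrt r)$ [Ter26b] and $\tilde O(r^4)$ [CLL14]. For graphic matroid intersection, the best bound is $\tilde O(n\sqrt r)$ [GX89].

For integer weights at most $W$, the algebraic algorithms take time $\tilde O(W^{1+o(1)}nr^{\omega-1})$ for intersection [Har07] and $\tilde O(Wnr^\omega)$ for parity [CLL14]. Iwata and Kobayashi [IK22] solve weighted parity in $O(n^3r)$ arithmetic operations.

**Approximation algorithms.** Terao [Ter26a] finds a $(1-\varepsilon)$-approximation for unweighted and weighted intersection in time $\tilde O(\mathrm{poly}(1/\varepsilon)(N+r_*^\omega))$. His unweighted algorithm solves $\tilde O(1/\varepsilon)$ instances with $\tilde O(r_*/\varepsilon)$ elements each, so its running time is
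$$\tilde O(N/\varepsilon+r_*^\omega/\varepsilon^2).$$
For unweighted *graphic* parity he later obtained $\tilde O((n+r^2)/\varepsilon)$ [Ter26b]. We know of no comparable running time for general linear matroid parity.

### 1.2 New results

All algorithms are randomized, succeed with high probability, and work over every field. Define
$$\tau=\sum_{e\in E}\min\{\operatorname{nnz}(u_e)\operatorname{nnz}(v_e),\ r_*^{\omega-1}\}.$$
Let $\mathrm{MM}(a,b,c)$ bound the cost of a matrix product whose three dimensions are $a,b,c$, in any order.

**Theorem 1 (exact).** For weights in $\{1,\dots,W\}$, a maximum-weight feasible set can be found in time
$$\tilde O\big(N+\tau+(Wr_*)^\omega\big).$$
For $W=1$, the term $\tau$ may be replaced by $\mathrm{MM}(r_*,n,r_*)$.

In the unweighted case, Theorem 1 is never worse than the bound of [CKL13], and it has the following consequences.

1. If every pair contains a vector with polylogarithmically many nonzeros, then $\tau=\tilde O(N)$ and the time is $\tilde O(N+r_*^\omega)$. This answers Terao's question when one matrix is column-sparse, for example graphic or partition, and the other is arbitrary.
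2. Graphic parity and graphic intersection take time $\tilde O(n+r^\omega)$. This beats [Ter26b] once $n\ge r^{2\omega-3+\delta}$ for a constant $\delta>0$. With the current exponent, the threshold is about $r^{3/2}$.
3. Every instance takes time $\tilde O(Nr_*^{(\omega-1)/2}+r_*^\omega)$, because $\min\{p,q\}\le\sqrt{pq}$.
4. Even for dense inputs, the term $nr_*^{\omega-1}$ improves by a power of $r_*$ whenever $n\ge r_*^{\kappa}$ for a constant $\kappa>1$. Indeed, for the rectangular exponent $\omega(1,\kappa,1)$, the function $\omega(1,\kappa,1)-\kappa-1$ is convex and tends to $0$ [LR83]. It is at most $\omega-2$ at $\kappa=1$, so it is strictly less than $\omega-2$ for $\kappa>1$.

**Theorem 2 (approximate).** For weights in $\{1,\dots,W\}$ and $0<\varepsilon<1$, a $(1-\varepsilon)$-approximate solution can be found in time $\tilde O\big((WN+(Wr_*)^\omega)/\varepsilon\big)$. In particular, unweighted parity and intersection take time
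$$\tilde O\big((N+r_*^\omega)/\varepsilon\big).$$

**Theorem 3 (arbitrary weights).** For arbitrary nonnegative weights, a $(1-\varepsilon)$-approximate solution to linear matroid parity can be found in time
$$\tilde O\big(\varepsilon^{-4}N+\varepsilon^{-3\omega-1}r_*^\omega\big).$$

Thus both main theorems of [Ter26a] extend from intersection to parity, and the unweighted one also becomes faster.

We do not obtain exact time $\tilde O(N+r_*^\omega)$ for unrestricted matrices; that question remains open. We also do not claim that Theorem 3 improves the dependence on $\varepsilon$ for weighted intersection.

### 1.3 Ideas and credit

The optimal cardinality is the rank of a random matrix [Lov79], so the difficulty in Theorem 1 lies in finding a solution. We use the redundancy argument from the parallel matching algorithm of Karp, Upfal and Wigderson [KUW86]. Galil and Pan [GP88] and Sankowski [San08] made that argument efficient for graphs. We implement it for weighted parity using the Fitting decomposition of one matrix per round.

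Theorem 2 uses iterative reweighting, as in [Cla95, Ass24, Qua24, Ter26a, Ter26b]. The matching and matroid algorithms in this line rely on combinatorial dual solutions. Our main new ingredient is Lemma 9, which replaces these by a test at one generic kernel vector. It holds for every linear symbolic matrix, so no min–max theorem is needed.

Theorem 3 uses padded weight windows, an idea developed for graph matching in [BCD+25]. We replace their alternating-path arguments by the interlacing of invariant factors [Tho80].

## 2. Preliminaries

We count field operations, word operations and arithmetic operations on weights. We discard zero rows and pairs that are themselves linearly dependent.

Let $Z=NW/\varepsilon$, where absent parameters are set to $1$. The notation $\tilde O$ hides powers of $\log Z$. "With high probability" (whp) means with probability at least $1-Z^{-c}$, for any desired constant $c$. Subroutines are run with the error bound of the top-level instance.

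A *random* field element is uniform in a subset of $\mathbb F$ of size $Z^{C}$, for a large constant $C$. If $\mathbb F$ is too small, we pass to an extension of degree $O(\log Z)$. This preserves linear independence and costs a polylogarithmic factor [CKL13, Lemma 2.1]. By the Schwartz–Zippel lemma, any $\mathrm{poly}(Z)$ fixed nonzero polynomials of degree $\mathrm{poly}(Z)$ are whp all nonzero at a random point.

For an $m\times m$ matrix, the rank, a maximal nonsingular submatrix, bases of the kernel and image, and the inverse (if it exists) can be computed in time $\tilde O(m^\omega)$ [IMH82].

We write $\operatorname{opt}(S)$ for the maximum weight of a feasible subset of $S\subseteq E$.

### 2.1 Reducing the dimension

The following is a simple variant of the sketch in [CKL13].

**Lemma 4.** For $k,d\le\mathrm{poly}(Z)$, there is a random $\tilde O(k)\times d$ matrix $\Pi$, with $O(\log Z)$ nonzeros per column, that is whp injective on any fixed subspace of $\mathbb F^d$ of dimension at most $k$.

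*Proof.* Use $\ell=\Theta(\log Z)$ blocks of $2k$ rows. Each column chooses one uniformly random position in each block and puts a random field element there.

Let the columns of $Y$ be a basis of the subspace, and let $J$ index a row basis of $Y$. Greedily assign to each column of $\Pi$ indexed by $J$ one of its chosen positions, using distinct rows. Each column fails with probability at most $2^{-\ell}$, so whp none fails.

If the assigned entries are set to $1$ and all other entries to $0$, then $\Pi Y$ contains the rows $J$ of $Y$. Hence some maximal minor of $\Pi Y$ is a nonzero polynomial in the random entries. It is whp nonzero. ∎

Apply this sketch, for subspaces of dimension $2k$, to all input vectors. Every set that is feasible afterwards was feasible before. Any fixed feasible set of size at most $k$ stays feasible whp. The number of nonzeros of each vector grows by a factor $O(\log Z)$.

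**It therefore suffices to prove Theorems 1–3 with $r$ in place of $r_*$**, including in the definition of $\tau$. Suppose this has been done. For $k=1,2,4,\dots$, run the unweighted algorithm of Theorem 2 with $\varepsilon=1/2$ on the sketched instance. Stop when its output has size less than $k/2$. Whp the last value satisfies $r_*<k\le4r_*$, and this search takes time $\tilde O(N+r_*^\omega)$. A fresh sketch for this $k$ has dimension $\tilde O(r_*)$ and whp preserves a fixed optimal solution.

From now on we work with $r$. We make $r$ even by adding a zero row if necessary.

### 2.2 Pfaffians

Put $A_e=u_ev_e^\top-v_eu_e^\top$. We use two standard identities, both valid in every characteristic. The first is Lovász's expansion [Lov79]:
$$\operatorname{Pf}\Big(\sum_e y_eA_e\Big)=\sum_{|I|=r/2}\det[u_e,v_e]_{e\in I}\prod_{e\in I}y_e. \tag{1}$$
The second holds for every nonsingular alternating matrix $M$:
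$$\operatorname{Pf}\big(M+y(uv^\top-vu^\top)\big)=\operatorname{Pf}(M)\,(1+y\,v^\top M^{-1}u). \tag{2}$$
To verify (2), note that the squares of its two sides agree by the matrix determinant lemma, and that the two sides agree at $y=0$.

Let the weights lie in $\{1,\dots,W\}$. Let $G$ be an alternating $r\times r$ matrix with independent indeterminates above the diagonal. With further indeterminates $x_e$ and $s$, put
$$M_S=G+\sum_{e\in S}x_es^{-w_e}A_e .$$
Adding $G$ amounts to adding all pairs of distinct unit vectors with weight zero. Every feasible set extends to a basis by such pairs. Hence (1) gives
$$\operatorname{Pf}M_S=\sum_{I\subseteq S\text{ feasible}}c_I(G)\,x^I s^{-w(I)}, \tag{3}$$
where $x^I=\prod_{e\in I}x_e$ and every $c_I$ is a nonzero polynomial.

Let $\operatorname{ord}$ denote the lowest exponent of $s$ in a Laurent series. For a vector or matrix, take the minimum over its entries. By (3), $\operatorname{ord}\operatorname{Pf}M_S=-\operatorname{opt}(S)$. By (2), the off-diagonal entries of the alternating matrix $M_S^{-1}$ have the form $\pm(\partial\operatorname{Pf}M_S/\partial G_{ij})/\operatorname{Pf}M_S$. Therefore
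$$\operatorname{ord}M_S^{-1}\ge0. \tag{4}$$
The same argument proves (4) after any substitution for $G$ and $x$ that does not involve $s$ and keeps the coefficient of $s^{-\operatorname{opt}(S)}$ in (3) nonzero.

### 2.3 The optimal weight as a rank

Let $Q$ be an $r\times r$ matrix over $K[[s]]$, where $K$ is a field. Write its Smith form as $\operatorname{diag}(s^{a_1},\dots,s^{a_r})$, allowing $a_i=\infty$. Define
$$d_j(Q)=|\{i:a_i\ge j\}|.$$
The kernel of $Q$ acting on $(K[s]/(s^j))^r$ has $K$-dimension
$$\sum_i\min(a_i,j)=d_1(Q)+\dots+d_j(Q).$$
In particular, $d_j(Q)$ depends only on $Q\bmod s^j$.

Let $H_e\in\mathbb F^{Wr\times Wr}$ represent multiplication by $s^{W-w_e}A_e$ on $(\mathbb F[s]/(s^W))^r$. It consists of $w_e$ copies of $A_e$ along one block diagonal. Put
$$H_S=\sum_{e\in S}x_eH_e,\qquad Q_S=\sum_{e\in S}x_es^{W-w_e}A_e.$$
The next lemma is a form of the classical block-Toeplitz formula for the McMillan degree.

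**Lemma 5.** Over $\mathbb F(x)$,
$$\operatorname{rank}H_S=Wr-\sum_{j=1}^Wd_j(Q_S)=2\operatorname{opt}(S).$$

*Proof.* The first equality is the kernel formula above.

For the second, let $Q'=s^WM_S$, so that $Q'\equiv Q_S\pmod{s^W}$. By (4), $s^W(Q')^{-1}$ has power series entries. Hence all Smith exponents of $Q'$ are at most $W$, and
$$\sum_{j=1}^Wd_j(Q_S)=\sum_{j=1}^Wd_j(Q')=\operatorname{ord}\det Q'=Wr-2\operatorname{opt}(S).\qquad∎$$

## 3. The exact algorithm

We shrink the instance to $O(r)$ pairs without changing its optimum. We then finish with the following lemma, which uses recursive elimination in the style of [Har09, CLL14].

**Lemma 6.** If the weights are positive integers with total $m=w(E)$, an optimal solution can be found whp in time $\tilde O(rm+m^\omega)$.

*Proof.* Consider the following reference procedure. Scan $E$, and delete an element whenever its deletion leaves the optimum unchanged. The result is an inclusion-minimal set $S$ with $\operatorname{opt}(S)=\operatorname{opt}(E)$. Such a set is itself an optimal feasible set.

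This procedure is deterministic, so it examines a fixed list of at most $n+1$ sets. We show how to simulate it quickly.

Take $W=\max_e w_e\le m$. Substitute random values for $x$. By Lemma 5, whp $\operatorname{rank}H_S=2\operatorname{opt}(S)$ for every listed set $S$.

Write $x_eH_e=U_eV_e^\top$, where $U_e$ and $V_e$ have $2w_e$ columns, each with at most $r$ nonzeros. Let $U_S,V_S$ be the concatenations over $e\in S$. Put $U=U_E$ and $V=V_E$.

Multiply $U$ and $V$ on the left by sketches from Lemma 4 that are injective on their column spaces. This takes time $\tilde O(rm)$, leaves $\tilde O(m)$ rows, and preserves the rank of every $U_SV_S^\top$.

Compute $k=\operatorname{rank}UV^\top$. Multiply $U$ and $V$ on the left by independent dense random matrices with $k$ rows. Whp, for each listed set $S$, the $k\times k$ matrix $U_SV_S^\top$ is now nonsingular exactly when $\operatorname{opt}(S)=\operatorname{opt}(E)$.

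Compute the $2m\times2m$ matrix
$$\Gamma=\mathrm{Id}-V^\top(UV^\top)^{-1}U,$$
whose blocks are indexed by $E$. For $X\subseteq E$, the determinant lemma gives
$$\det(UV^\top-U_XV_X^\top)=\det(UV^\top)\det\Gamma[X,X].$$
So the reference procedure adds $e$ to the deleted set $X$ exactly when $\Gamma[X+e,X+e]$ is nonsingular.

Perform this scan recursively. Split the ordered elements into a prefix, one middle element and a suffix, so that the prefix and the suffix each have at most half the total weight. Then:

1. Recurse on the prefix, and take the Schur complement with respect to the blocks deleted there.
2. Test the middle block. If it is nonsingular, delete that element and take another Schur complement.
3. Recurse on the suffix.

The Schur determinant formula shows that this makes the same decisions as the scan. A call of total weight $m'$ does $\tilde O((m')^\omega)$ work and makes two calls of total weight at most $m'/2$ each. The total time is $\tilde O(m^\omega)$. ∎

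### 3.1 Discarding half of the pairs

Let $\mathcal B$ be the family of optimal feasible subsets of $E$. For $S\subseteq E$, define
$$h(S)=\max_{I\in\mathcal B}|I\cap S|,\qquad \mathcal B_S=\{I\in\mathcal B:|I\cap S|=h(S)\},\qquad R(S)=\bigcup_{I\in\mathcal B_S}(I\setminus S).$$
The set $S\cup R(S)$ contains every member of $\mathcal B_S$, so it contains an optimal solution. The next lemma is the argument of [KUW86].

**Lemma 7.** Suppose $n=|E|\ge16r$. Choose $j$ uniformly from $\{0,\dots,4r-1\}$, and let $S$ be a uniformly random $j$-subset of $E$. Then $|S\cup R(S)|\le n/2$ with probability at least $1/2$.

*Proof.* For $e\notin S$, the difference $h(S+e)-h(S)$ is $1$ if $e\in R(S)$ and $0$ otherwise. Let $S_j$ be the first $j$ elements in a random ordering of $E$. Telescoping gives
$$\sum_{j=0}^{4r-1}\frac{\mathbb E|R(S_j)|}{n-j}=\mathbb E\,h(S_{4r})\le r/2.$$
Thus $\mathbb E|R(S)|\le n/8$. By Markov's inequality, $|R(S)|\le n/4$ with probability at least $1/2$. Also $|S|<4r\le n/4$. ∎

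**Lemma 8.** Given $S$, the set $R(S)$ can be computed whp in time $\tilde O(N+\tau+(Wr)^\omega)$. For $W=1$, the term $\tau$ may be replaced by $\mathrm{MM}(r,n,r)$.

*Proof.* Write $\partial_e=\partial/\partial x_e$, and let
$$\Lambda=\sum_{I\in\mathcal B_S}c_I(G)x^I.$$
This polynomial is multilinear in $x$. So, in any characteristic, an element $e\notin S$ lies in $R(S)$ exactly when $\partial_e\Lambda\ne0$.

Substitute random values for $G$ and $x$; all derivatives below are taken before this substitution. Whp $\Lambda$ and all the nonzero polynomials $\partial_e\Lambda$ remain nonzero.

*Step 1: a bilinear test.* Let $\sigma$ be a new indeterminate. Obtain $M$ from $M_E$ by multiplying $x_e$ by $1+\sigma$ for each $e\in S$. Put $P=\operatorname{Pf}M$. By (3), the coefficient of $s^{-\operatorname{opt}(E)}$ in $P$ is
$$P_0=\sum_{I\in\mathcal B}c_I(G)x^I(1+\sigma)^{|I\cap S|}.$$
It has degree $h(S)$ in $\sigma$ and leading coefficient $\Lambda\ne0$. By (4), we can write $M^{-1}=\sum_{j\ge0}Y_js^j$ with $Y_j\in\mathbb F(\sigma)^{r\times r}$.

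For $e\notin S$, identity (2) gives $s^{-w_e}v_e^\top M^{-1}u_e=\partial_eP/P$. Comparing coefficients of $s^0$ yields
$$v_e^\top Y_{w_e}u_e=\partial_eP_0/P_0.$$
For a rational function of $\sigma$, let $\operatorname{ct}$ denote the constant term of its Laurent expansion in $1/\sigma$. This map is $\mathbb F$-linear. Put $C_j=\operatorname{ct}Y_j$. Since $\deg_\sigma\partial_eP_0\le h(S)$, we obtain
$$v_e^\top C_{w_e}u_e=\partial_e\Lambda/\Lambda\qquad(e\notin S). \tag{5}$$
It remains to compute $C_1,\dots,C_W$ and to evaluate (5).

*Step 2: a linear system.* Consider the congruence
$$(s^WM)\,Y'\equiv s^W\,\mathrm{Id}\pmod{s^{2W+1}},$$
where $Y'$ is an unknown matrix polynomial over $\mathbb F(\sigma)$ of degree at most $2W$. The truncation of $M^{-1}$ is a solution. Multiplying by $s^{-W}M^{-1}$ and using (4) shows that every solution satisfies $Y'\equiv M^{-1}\pmod{s^{W+1}}$. Thus any solution provides $Y_0,\dots,Y_W$.

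In terms of the coefficients of $Y'$, the congruence is a consistent linear system
$$(L_0+\sigma L_1)\mathbf Y=\mathbf B$$
of order $q=(2W+1)r$, with $L_0,L_1,\mathbf B$ over $\mathbb F$.

The matrix $L_0$ is a matrix of linear forms in $(G,x)$ evaluated at a random point, so whp it has the generic rank. The matrix $L_0+\sigma L_1$ is another specialization of the same symbolic matrix, so its rank is no larger. Hence a maximal nonsingular submatrix $L_0'$ of $L_0$ selects a maximal nonsingular submatrix $L_0'+\sigma L_1'$ of $L_0+\sigma L_1$.

Let $\mathbf B'$ consist of the selected rows of $\mathbf B$, and set the unselected unknowns to zero. Because the system is consistent, we obtain a solution by setting the selected unknowns to
$$(\mathrm{Id}+\sigma\Theta)^{-1}(L_0')^{-1}\mathbf B',\qquad\text{where }\Theta=(L_0')^{-1}L_1'.$$

*Step 3: the constant term.* The space on which $\Theta$ acts has the Fitting decomposition $\ker\Theta^q\oplus\operatorname{im}\Theta^q$.

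On the first summand $\Theta$ is nilpotent. There $(\mathrm{Id}+\sigma\Theta)^{-1}$ is a polynomial in $\sigma$ with constant term $\mathrm{Id}$. On the second summand $\Theta$ is invertible. There the expansion is $\sigma^{-1}\Theta^{-1}-\sigma^{-2}\Theta^{-2}+\cdots$, which has no constant term.

So $\operatorname{ct}\big((\mathrm{Id}+\sigma\Theta)^{-1}\big)$ is the projection onto $\ker\Theta^q$ along $\operatorname{im}\Theta^q$. Repeated squaring and elimination compute this projection, and hence $C_1,\dots,C_W$, in time $\tilde O(q^\omega)$.

*Step 4: processing the pairs.* To form $L_0$ and $L_1$, we need the sum of $x_eA_e$ over each weight class of $E$ and of $S$. We must also evaluate (5) for every $e\notin S$.

If $\operatorname{nnz}(u_e)\operatorname{nnz}(v_e)\le r^{\omega-1}$, do both tasks for $e$ directly, in time $O(\operatorname{nnz}(u_e)\operatorname{nnz}(v_e))$. Process the other pairs in batches of $r$ pairs of equal weight, with $O(1)$ matrix products per batch. There are $O(W)$ incomplete batches, so the total time is $O(N+\tau+Wr^\omega)$.

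For $W=1$, we may instead do both tasks with $O(1)$ products of dimensions $r,n,r$. ∎

**Proof of Theorem 1.** While $|E|\ge16r$, choose $S$ as in Lemma 7, compute $R(S)$ by Lemma 8, and replace $E$ by $S\cup R(S)$. This preserves the optimum.

Each round at least halves $|E|$ with probability at least $1/2$. So whp there are $O(\log Z)$ rounds. At the end $w(E)\le16Wr$, and Lemma 6 finds an optimal solution in time $\tilde O((Wr)^\omega)$. ∎

## 4. Sparsifying a symbolic matrix

In Sections 4.1 and 4.2, the matrices $H_e\in\mathbb F^{D\times D}$, $e\in E$, are arbitrary. Write $H_S(x)=\sum_{e\in S}x_eH_e$, and let $\operatorname{rk}(S)$ be its rank over $\mathbb F(x)$. This rank is monotone in $S$.

### 4.1 A local certificate

Take a basis of $\ker H_S(x)$ over $\mathbb F(x_S)$, where $x_S=(x_e)_{e\in S}$. Combine the basis vectors using new indeterminates $\zeta$ as coefficients. Call the result the *generic kernel vector* $z_S$. If the kernel is zero, then $z_S=0$.

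Let $\mathcal M_S$ be the matroid on $E$ represented over $\mathbb F(x_S,\zeta)$ by the vectors $H_ez_S$. The *violators* of $S$ are
$$\operatorname{viol}(S)=\big\{e\in E:\ H_ez_S\notin\operatorname{span}\{H_fz_S:f\in S\}\big\}.$$
Clearly $S\cap\operatorname{viol}(S)=\emptyset$. A change of kernel basis is an invertible linear substitution in $\zeta$, so it does not affect these definitions.

We use the following normalization. Fix a maximal nonsingular submatrix of $H_S(x)$. Let $\Delta(x)$ be its determinant, and let $J$ be the set of columns outside it. Choose the kernel basis so that the coordinates of $z_S$ in $J$ equal $\zeta$. By Cramer's rule, the entries of $\Delta z_S$ are polynomials of degree at most $D+1$. Moreover:

> **(∗)** If $\bar x$ and $\bar\zeta$ have entries in an extension field of $\mathbb F$ and $\Delta(\bar x)\ne0$, then $z_S(\bar x,\bar\zeta)$ is the unique vector of $\ker H_S(\bar x)$ whose coordinates in $J$ equal $\bar\zeta$.

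The key fact is that any number of non-violators can be added at once without increasing the rank.

**Lemma 9.** If $S\subseteq S'\subseteq E\setminus\operatorname{viol}(S)$, then $\operatorname{rk}(S')=\operatorname{rk}(S)$ and $\operatorname{viol}(S')=\operatorname{viol}(S)$.

*Proof.* Let $K=\mathbb F(x_S,\zeta)$. For each $e\in S'\setminus S$, choose $\lambda_{ef}\in K$ with
$$H_ez_S=\sum_{f\in S}\lambda_{ef}H_fz_S.$$
Take new indeterminates $y_e$, $e\in S'\setminus S$, and define
$$x'_e=y_e\quad(e\in S'\setminus S),\qquad x'_f=x_f-\sum_{e\in S'\setminus S}\lambda_{ef}y_e\quad(f\in S).$$
By construction,
$$H_{S'}(x')z_S=H_S(x)z_S=0. \tag{6}$$

We claim that the entries of $(x',\zeta)$ are algebraically independent over $\mathbb F$. Let $p=\sum_\alpha p_\alpha(x_S,\zeta)y^\alpha$ be a nonzero polynomial over $\mathbb F$. Choose $\alpha$ of least total degree with $p_\alpha\ne0$. View $p(x',\zeta)$ as a polynomial in $y$ over $K$. Replacing $x_S$ by $x'_S$ changes each coefficient $p_\beta$ only by terms of positive degree in $y$. Hence the coefficient of $y^\alpha$ in $p(x',\zeta)$ is still $p_\alpha(x_S,\zeta)\ne0$. This proves the claim.

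In particular, $H_{S'}(x')$ has rank $\operatorname{rk}(S')$.

Next, the kernel of $H_{S'}(x')$ projects onto the coordinates in $J$. Otherwise, some nonzero linear form in these coordinates, with coefficients in $\mathbb F(x')$, would vanish on the kernel, and hence on the kernel over every extension field. By (6), it would vanish at $\zeta$, contradicting the claim.

It follows that $\operatorname{rk}(S')\le D-|J|=\operatorname{rk}(S)$. Monotonicity gives equality.

We may therefore normalize $z_{S'}$ using the same rows and columns as for $S$. The corresponding determinant is nonzero at $x'$, by the claim. So (∗) and (6) give $z_{S'}(x',\zeta)=z_S$.

By the claim, the substitution $(x,\zeta)\mapsto(x',\zeta)$ is a field embedding that fixes $\mathbb F$. It maps $H_ez_{S'}$ to $H_ez_S$ for every $e\in E$, so $\mathcal M_{S'}=\mathcal M_S$. In this matroid $S$ and $S'$ have the same span. Hence they have the same violators. ∎

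**Lemma 10.** Every $S\subseteq E$ has a subset $B$ with $|B|\le2D$ and $\operatorname{viol}(B)=\operatorname{viol}(S)$. Hence there are at most $(n+1)^{2D}$ distinct violator sets.

*Proof.* Let $B_0\subseteq S$ index the variables of one monomial of $\Delta$, so $|B_0|\le D$. For every $B$ with $B_0\subseteq B\subseteq S$, the rows and columns defining $\Delta$ give a maximal nonsingular submatrix of $H_B(x)$. Normalize all the vectors $z_B$ using these rows and columns.

For such a set $B$ and $e\in S\setminus B$, property (∗) shows that setting $x_e=0$ turns $z_{B+e}$ into $z_B$. Specialization cannot increase rank. Thus, if $e\in S\cap\operatorname{viol}(B)$, then
$$\operatorname{rank}_{\mathcal M_{B+e}}(B+e)\ \ge\ \operatorname{rank}_{\mathcal M_B}(B+e)\ =\ \operatorname{rank}_{\mathcal M_B}(B)+1.$$

Start with $B=B_0$, and add one element of $S\cap\operatorname{viol}(B)$ at a time until there is none. All the ranks above are at most $D$, so there are at most $D$ additions. At the end, Lemma 9 applied to $B\subseteq S$ gives $\operatorname{viol}(S)=\operatorname{viol}(B)$. ∎

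### 4.2 One growing sample

Let $\ell=\lceil\log_2(n+1)\rceil$ and $T=\lceil\ell/\varepsilon\rceil$. Consider the following process.

> Give each $e\in E$ a counter $c_e=0$ and an independent threshold $\theta_e$, uniform in $\{1,\dots,2^\ell\}$. At all times the sample is $S=\{e:\theta_e\le2^{c_e}\}$.
>
> In each of $T$ rounds, compute $\operatorname{viol}(S)$, and then increase the counter of each of its elements by one.
>
> Return the final sample $S^*$.

The sample only grows. The next lemma shows that it gains only $\tilde O(D)$ elements per round on average. This is the source of the saving of a factor $1/\varepsilon$.

**Lemma 11.**

(a) For every $I\subseteq E$ and all nonnegative weights, some $I'\subseteq I$ satisfies $w(I')\ge(1-\varepsilon)w(I)$ and $\operatorname{rk}(I')\le\operatorname{rk}(S^*)$.

(b) Whp, $|S^*|=O(DT\ell+\log Z)$.

*Proof.* (a) Let $S_t$ be the sample at the start of round $t$. An element whose counter reaches $\ell$ belongs to the sample from then on. So each element is a violator at most $\ell$ times. Hence some round $t$ has
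$$w(I\cap\operatorname{viol}(S_t))\le(\ell/T)\,w(I)\le\varepsilon w(I).$$
Put $I'=I\setminus\operatorname{viol}(S_t)$. By Lemma 9 and monotonicity,
$$\operatorname{rk}(I')\le\operatorname{rk}(S_t\cup I')=\operatorname{rk}(S_t)\le\operatorname{rk}(S^*).$$

(b) Call the sequence of $T$ violator sets the *history*. By Lemma 10, there are at most $(n+1)^{2DT}$ possible histories. Fix one of them. It determines the final counters $c_e\le\ell$.

If this history occurs and $c_e\ge1$, then $\theta_e>2^{c_e-1}$, because $e$ was outside the sample just before its last increment. Define independent random variables
$$\xi_e=\begin{cases}0&\text{if }\theta_e\le2^{c_e-1},\\ 2&\text{if }2^{c_e-1}<\theta_e\le2^{c_e},\\ 1&\text{if }\theta_e>2^{c_e}.\end{cases}$$
They are nonnegative, and $2^{|S^*|}=\prod_e\xi_e$ whenever the fixed history occurs.

If $c_e\ge1$, the first two cases are equally likely, so $\mathbb E\xi_e=1$. If $c_e=0$, then $\mathbb E\xi_e=1+2^{-\ell}\le1+1/n$. Thus $\mathbb E\prod_e\xi_e\le3$. Summing over all histories gives
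$$\mathbb E\,2^{|S^*|}\le3(n+1)^{2DT}.$$
Markov's inequality proves (b). ∎

### 4.3 Implementation

We return to the matrices $H_e$ of Section 2.3, so $D=Wr$.

**Lemma 12.** Let $\bar x$ be random and independent of $S$. Given $H_S(\bar x)$, the set $\operatorname{viol}(S)$ can be computed whp in time $\tilde O(WN+D^\omega)$.

*Proof.* Compute a basis of $\ker H_S(\bar x)$, and let $\bar z$ be a random linear combination of it. We first show that, whp, for each of the sets $X=S$ and $X=S+e$ with $e\in E$,
$$\operatorname{rank}\{H_f\bar z:f\in X\}=\operatorname{rank}_{\mathcal M_S}(X). \tag{7}$$

Whp $\Delta(\bar x)\ne0$. By (∗), we then have $\bar z=z_S(\bar x,\bar\zeta)$, where $\bar\zeta$ is an invertible linear image of the random coefficients. This gives "$\le$" in (7).

For the reverse inequality, fix a nonzero minor witnessing the right side of (7). After clearing denominators, it is a polynomial of degree $O(D^2)$ in $(x,\zeta)$. Whp it remains a nonzero polynomial in $\zeta$ after substituting $\bar x$. It is then a nonzero polynomial in the random coefficients, so whp it is nonzero at $\bar\zeta$. This proves (7).

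Next, compute all the vectors $H_e\bar z$. For any vector $z$ we have $A_ez=u_e(v_e^\top z)-v_e(u_e^\top z)$. So this step takes time $O(WN)$ and produces $O(WN)$ nonzeros in total.

Let $Y$ be the matrix with rows $(H_f\bar z)^\top$, $f\in S$. Its column space has dimension at most $D$. By Lemma 4, a sketch $\Pi Y$ with $\tilde O(D)$ rows whp has the same kernel as $Y$. We can therefore compute a basis of $\ker Y$ in time $\tilde O(WN+D^\omega)$.

Finally, apply the span test of [Ter26a]. Let $y$ be a random combination of this basis. If $H_e\bar z$ lies in the row space of $Y$, then $y^\top H_e\bar z=0$. Otherwise $y^\top H_e\bar z$ is a nonzero linear form in the random coefficients, so it is whp nonzero. By (7), whp
$$\operatorname{viol}(S)=\{e:y^\top H_e\bar z\ne0\}.$$
Computing all these inner products takes time $O(WN)$. ∎

**Proof of Theorem 2.** Run the process of Section 4.2, using Lemma 12 with the same random $\bar x$ in every round. The samples of the error-free process depend only on the thresholds, so they are independent of $\bar x$. By a union bound over the rounds, the implementation whp follows the error-free process. Lemma 11(b) then gives $|S^*|=\tilde O(TWr)$.

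For each weight, maintain the sum of $\bar x_eA_e$ over the sampled pairs of that weight. Insert newly sampled pairs in batches of $r$, with at most $W$ incomplete batches per round. Over all rounds this costs
$$O(|S^*|r^{\omega-1}+TWr^\omega)=\tilde O(TWr^\omega).$$
From these sums we can write down $H_S(\bar x)$ in time $O(D^2)$. The whole process therefore takes time $\tilde O(T(WN+(Wr)^\omega))$.

Apply Lemma 11(a) to an optimal solution $I$. The resulting subset $I'$ is feasible. By Lemma 5,
$$\operatorname{opt}(S^*)\ge\operatorname{opt}(I')=w(I')\ge(1-\varepsilon)\operatorname{opt}(E).$$

Finally, solve the instance $S^*$ exactly by Theorem 1. For this instance $\tau\le|S^*|r^{\omega-1}=\tilde O(TWr^\omega)$, so this step fits within the same time bound. Since $T=\tilde O(1/\varepsilon)$, the theorem follows. ∎

## 5. Arbitrary weights

We first show that adding any number of light pairs has a bounded effect on the marginal value of a small set.

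**Lemma 13.** Let the weights be positive integers, and let $X,Y,Y'\subseteq E$ be disjoint. Suppose that every weight in $Y'$ is at most $b$, where $b\ge0$. Then
$$\operatorname{opt}(X\cup Y\cup Y')-\operatorname{opt}(X\cup Y)-\operatorname{opt}(X\cup Y')+\operatorname{opt}(X)\le2b|Y|.$$

*Proof.* We first prove the interlacing inequality (cf. [Tho80])
$$|d_j(Q)-d_j(Q')|\le\operatorname{rank}(Q-Q') \tag{8}$$
for $r\times r$ matrices $Q,Q'$ over $K[[s]]$.

We claim that $d_j(Q)$ is the largest dimension of a subspace of $K((s))^r$ on which $\operatorname{ord}(Qz)\ge\operatorname{ord}(z)+j$. Invertible matrices over $K[[s]]$ preserve $\operatorname{ord}$, so we may assume that $Q$ is in Smith form. The coordinates with $a_i\ge j$ span such a subspace. Any subspace of larger dimension contains a nonzero vector supported on the coordinates with $a_i<j$, and this vector violates the inequality. This proves the claim.

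Intersecting such a subspace with $\ker(Q-Q')$ gives $d_j(Q')\ge d_j(Q)-\operatorname{rank}(Q-Q')$. By symmetry, (8) follows.

We may assume that $b$ is an integer. Choose $W\ge b$ bounding all the weights, and consider
$$d_j(Q_{X\cup Y\cup Y'})-d_j(Q_{X\cup Y})-d_j(Q_{X\cup Y'})+d_j(Q_X).$$
For $j\le W-b$, this expression is zero, because $Q_{Y'}\equiv0\pmod{s^j}$. For each of the other $b$ values of $j\le W$, its absolute value is at most $4|Y|$, by (8) and $\operatorname{rank}Q_Y\le2|Y|$. Summing over $j$ and applying Lemma 5 proves the lemma. ∎

**Proof of Theorem 3.** It suffices to find a $(1-9\varepsilon)$-approximation for $\varepsilon\le1/9$. We may assume that $w_{\max}=\max_ew_e>0$. Whenever we round weights, we discard the pairs whose weight becomes zero.

*Step 1: integer weights.* Replace each $w_e$ by $\lfloor rw_e/(\varepsilon w_{\max})\rfloor$. A feasible set has at most $r/2$ pairs, and the optimum is at least $w_{\max}$. So this loses at most an $\varepsilon/2$ fraction of the optimum.

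The weights now lie in $k=\lfloor\log_2(r/\varepsilon)\rfloor+1$ classes $[a,2a)$, where $a=1,2,4,\dots,2^{k-1}$. Put $\delta=\varepsilon/k$.

*Step 2: thinning each class.* Process the classes one at a time, and let $E$ denote the current ground set. For the class $[a,2a)$, consider the window
$$X=\{e\in E:\delta a\le w_e\le a/\delta\}.$$
Apply Theorem 2 to $X$, with accuracy $\delta$ and weights $\lfloor w_e/(\delta^2a)\rfloor\le\delta^{-3}$. This rounding loses at most a $\delta$ fraction of each weight. We obtain a feasible set $I\subseteq X$ with $w(I)\ge(1-2\delta)\operatorname{opt}(X)$. Delete from $E$ the set
$$F=\{e\in E\setminus I:a\le w_e<2a\}\subseteq X.$$

We claim that
$$\operatorname{opt}(E\setminus F)\ge(1-8\delta)\operatorname{opt}(E). \tag{9}$$
Let $I^*$ be optimal for $E$, and put $\phi=w(I^*)$. Define
$$F^*=F\cap I^*,\qquad I^+=\{e\in I^*:w_e>a/\delta\},\qquad I^-=\{e\in I^*:w_e<\delta a\}.$$
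Then $|F^*|\le\phi/a$ and $|I^+|\le\delta\phi/a$. Put $X'=X\setminus F$, and let
$$g(S)=\operatorname{opt}(S\cup F^*)-\operatorname{opt}(S).$$

Since $I\subseteq X'$ and $X'\cup F^*\subseteq X$, we have
$$g(X')\le\operatorname{opt}(X)-w(I)\le2\delta\phi.$$
Lemma 13 with base set $X'$, $Y=I^+$, $Y'=F^*$ and $b=2a$ gives
$$g(X'\cup I^+)-g(X')\le4a|I^+|\le4\delta\phi.$$
Lemma 13 with base set $X'\cup I^+$, $Y=F^*$, $Y'=I^-$ and $b=\delta a$ gives
$$g(X'\cup I^+\cup I^-)-g(X'\cup I^+)\le2\delta a|F^*|\le2\delta\phi.$$

So the set $S=X'\cup I^+\cup I^-$ satisfies $g(S)\le8\delta\phi$. It also satisfies $I^*\subseteq S\cup F^*$ and $S\subseteq E\setminus F$. This proves (9).

Over all $k$ classes, Step 2 loses at most an $8\varepsilon$ fraction of the optimum. By Theorem 2, it takes time $\tilde O(\varepsilon^{-4}N+\varepsilon^{-3\omega-1}r^\omega)$.

*Step 3: solving the remaining instance.* Each remaining class is a subset of a feasible set. Hence $w(E)\le k\operatorname{opt}(E)$.

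Replace each $w_e$ by $\lfloor krw_e/(\varepsilon w(E))\rfloor$. Measured in the weights before this rounding, a feasible set loses at most
$$\frac r2\cdot\frac{\varepsilon w(E)}{kr}\le\frac\varepsilon2\operatorname{opt}(E).$$
The new total weight is at most $kr/\varepsilon$. Lemma 6 therefore finds an optimal solution for the new weights in time $\tilde O((r/\varepsilon)^\omega)$.

The three steps together lose at most a $9\varepsilon$ fraction of the optimum, and Step 2 dominates the running time. ∎
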